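\documentclass[final,1p,times]{elsarticle}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}

\begin{document}

\begin{frontmatter}
\title{Convergence of the mean field flow on a finite graph via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Lin and Yang (Calc. Var., 2021) proved that on a connected finite graph the heat flow
$$\partial_t\phi(u)=\Delta u-Q+\rho\frac{e^u}{\int_Ve^ud\mu},\qquad \int_VQd\mu=\rho,$$
exists for all time and converges to a solution of the mean field equation. Their proof rests on the
\L ojasiewicz inequality. We give a short proof that does without it, and that requires of the $C^1$
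function $\phi$ only that $\phi'>0$. The point is that the mean field equation has finitely many
solutions up to additive constants. To see this, we allow complex values and use the maximum
principle to confine the solutions with imaginary part at most $\pi$ to the interior of a box.
Their number is then bounded by a Brouwer degree.
\end{abstract}

\begin{keyword}
Heat flow on graph\sep mean field equation\sep maximum principle\sep Brouwer degree
\MSC[2010] 35R02\sep 34B45
\end{keyword}
\end{frontmatter}

\section{Introduction}

On a closed Riemann surface, the mean field equation $-\Delta u+Q=\rho e^u/\int e^u$ is closely tied
to the problem of prescribing curvature \cite{KW}. Cast\'eras \cite{Casteras} approached it through a
gradient flow, and flows of this type were studied at the critical value $\rho=8\pi$ by Li-Zhu
\cite{Li-Zhu} and Sun-Zhu \cite{Sun-Zhu}. On finite graphs, the stationary problem was treated by
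Grigor'yan-Lin-Yang \cite{GLY}, Huang-Lin-Yau \cite{HLY} and Sun-Wang \cite{Sun-Wang}, and the flow
was introduced by Lin-Yang \cite{Lin-Yang}. The purpose of this note is to give a simpler proof of
the main theorem of \cite{Lin-Yang}.

Throughout, $G=(V,E)$ is a connected finite graph with $\ell$ vertices, edge weights
$w_{xy}=w_{yx}>0$ and vertex measure $\mu>0$. For a real or complex function $u$ on $V$, put
$$\Delta u(x)=\frac1{\mu(x)}\sum_{y\sim x}w_{xy}(u(y)-u(x)),\qquad
\int_Vud\mu=\sum_{x\in V}\mu(x)u(x),\qquad \|u\|=\max_V|u|,$$
and let $|V|=\int_Vd\mu$. The symmetry of the weights gives $\int_V\Delta u\,d\mu=0$. Fix
$\rho\in\R$ and $Q:V\to\R$ with $\int_VQd\mu=\rho$. The mean field equation for $u:V\to\R$ is
\begin{equation}\label{mean}
\M(u):=\Delta u-Q+\rho\frac{e^u}{\int_Ve^ud\mu}=0,
\end{equation}
and the associated heat flow is
\begin{equation}\label{flow}
\partial_t\phi(u)=\M(u),\qquad u(\cdot,0)=u_0.
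\end{equation}

\begin{theorem}\label{thm1}
Let $\phi:\R\to\R$ be a $C^1$ function with $\phi'>0$. For every $u_0:V\to\R$ the following hold:\\
$(i)$ the flow \eqref{flow} has a unique solution $u:V\times[0,+\infty)\to\R$;\\
$(ii)$ as $t\to+\infty$, $u(\cdot,t)$ converges uniformly on $V$ to a solution $u_\infty$ of
\eqref{mean}, and $\int_V\phi(u_\infty)d\mu=\int_V\phi(u_0)d\mu$.
\end{theorem}

This is Theorem 1 of \cite{Lin-Yang}, without the two further hypotheses
$\lim_{s\to-\infty}\phi(s)=0$ and $\inf_{s\geq0}\phi'(s)>0$ made there. In particular $\phi(s)=s$ is
allowed.

Lin and Yang bound the flow by a chain of integral estimates involving the Poincar\'e and
Trudinger-Moser inequalities. We keep their conserved quantity and their energy, and replace these
estimates by a bound along one path in $G$. The real difficulty is to show that the bounded
trajectory has only one limit point. For this they follow the method of Simon \cite{Simon} and quote
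the gradient inequality of \L ojasiewicz \cite{Loj}, a deep theorem of real analytic geometry. We
prove instead that there are too few equilibria for the trajectory to wander among them.

\begin{theorem}\label{thm2}
Up to additive constants, the equation \eqref{mean} has only finitely many solutions.
\end{theorem}

No genericity is assumed, so the solutions may be degenerate. Theorem \ref{thm2} and the estimate
behind it (Lemma \ref{strip}) are, to our knowledge, new. The other ingredients are not.
Lemma \ref{zeros} is a case of the classical fact that compact complex analytic sets are finite, and
the idea of proving this by degree theory is taken from Rabinowitz \cite{Rabinowitz}. The passage
from Theorem \ref{thm2} to convergence is the usual argument of LaSalle \cite{LaSalle}. Both are
proved below. The closest work on the stationary equation is that of Sun-Wang \cite{Sun-Wang}, who
bound the real solutions and compute their Brouwer degree. That degree is a signed count and does
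not limit the number of solutions, whereas over $\C$ all signs are positive. We also mention that a
related finiteness problem, for critical points of Gaussian mixtures, was recently solved by a
different method, based on Ax's transcendence theorem \cite{AR,Okuno}.

Besides calculus and the basic existence theory for ODEs, we use only two textbook facts
(\cite{Deimling}, Chapter 1) about a smooth map $F:\R^m\to\R^m$.
\begin{itemize}
\item[(S)] \emph{Sard's lemma.} The regular values of $F$ are dense in $\R^m$.
\item[(D)] \emph{Brouwer degree.} Let $\Omega$ be a bounded open set with $F\neq0$ on
$\partial\Omega$. There is an integer $\deg(F,\Omega,0)$ such that, for every smooth
$H:\R^m\to\R^m$ having $0$ as a regular value and satisfying $|H-F|<|F|$ on $\partial\Omega$,
$$\sum_{z\in\Omega,\ H(z)=0}\operatorname{sign}\det DH(z)=\deg(F,\Omega,0).$$
\end{itemize}

Section 2 proves $(i)$ of Theorem \ref{thm1}, Section 3 proves Theorem \ref{thm2}, and Section 4
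deduces $(ii)$ of Theorem \ref{thm1}.

\section{Long time existence}

Since $\phi$ is a $C^1$ diffeomorphism onto an open interval $I$, the substitution $U=\phi(u)$ turns
\eqref{flow} into the system $U'=\M(\phi^{-1}(U))$, whose right-hand side is $C^1$ on
$I^\ell$. Hence \eqref{flow} has a unique maximal solution $u$ on some interval $[0,T)$. It is $C^1$
in $t$, and $T=+\infty$ if $u$ is bounded.

As in \cite{Lin-Yang}, consider the energy
$$J_\rho(u)=\frac12\sum_{xy\in E}w_{xy}(u(x)-u(y))^2+\int_VQud\mu-\rho\log\int_Ve^ud\mu,$$
where each edge is counted once. Its derivative in a direction $\eta$ is $-\int_V\M(u)\eta\,d\mu$.
Moreover $\int_V\M(u)d\mu=0$. Thus along the flow
\begin{equation}\label{laws}
\int_V\phi(u)d\mu=\int_V\phi(u_0)d\mu,\qquad
\frac{d}{dt}J_\rho(u)=-\int_V\frac{\M(u)^2}{\phi'(u)}d\mu\leq0.
\end{equation}

\begin{proposition}\label{bounded}
The solution $u$ is bounded on $V\times[0,T)$.
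\end{proposition}

\begin{proof}
Fix $t$ and let $\delta=\max_Vu-\min_Vu$. If $\delta>0$, join a minimum point to a maximum point by a
path with fewer than $\ell$ edges. Across one of these edges $u$ changes by at least $\delta/\ell$.
Since $\int_VQd\mu=\rho$, we may evaluate $J_\rho$ at $u-\min_Vu$ instead of $u$, and this function
takes values in $[0,\delta]$. With $w_0$ the least edge weight, we get
$$J_\rho(u_0)\geq J_\rho(u)\geq\frac{w_0}{2\ell^2}\,\delta^2
-\Big(|\rho|+\int_V|Q|d\mu\Big)\delta-\rho\log|V|.$$
So $\delta\leq C$ with $C$ independent of $t$. As $\phi$ is strictly increasing, the first identity
in \eqref{laws} gives $\min_Vu\leq\max_Vu_0$ and $\max_Vu\geq\min_Vu_0$. Therefore
$\|u(\cdot,t)\|\leq\|u_0\|+C$.
\end{proof}

It follows that $T=+\infty$, which proves $(i)$ of Theorem \ref{thm1}.

\section{Finiteness of the set of solutions}

We use the maximum principle in the following form: \emph{if $f:V\to\R$ satisfies $\Delta f=0$ at
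each of its maximum points, then $f$ is constant.} Indeed, every neighbor of a maximum point is then a
maximum point, and $G$ is connected. The same holds for minimum points.

Identify the complex functions on $V$ with $\C^\ell$, and define a holomorphic map
$F:\C^\ell\to\C^\ell$ by
$$F(v)=\Delta v-Q+\rho e^v.$$

\begin{lemma}\label{strip}
Let $\rho\neq0$ and $Z=\{v\in\C^\ell:F(v)=0,\ \|\im v\|\leq\pi\}$. Then $\|\im v\|<\pi$ for every
$v\in Z$, and $Z$ is bounded.
\end{lemma}

\begin{proof}
Integrating $F(v)=0$ over $V$ gives
\begin{equation}\label{one}
\int_Ve^vd\mu=1\qquad\text{for all }v\in Z.
\end{equation}

{\bf Step 1}. Suppose that $v=a+ib\in Z$, with $a,b$ real and $\|b\|=\pi$. Replacing $v$ by its
complex conjugate if necessary, we may assume $\max_Vb=\pi$. The imaginary part of the equation is
$$\Delta b+\rho e^a\sin b=0,$$
so $\Delta b=0$ wherever $b=\pi$. By the maximum principle $b\equiv\pi$. Then $e^v=-e^a<0$ on $V$,
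contrary to \eqref{one}.

{\bf Step 2}. Suppose that $v_n\in Z$ and $r_n=\|v_n\|\to\infty$. Along a subsequence,
$v_n/r_n\to\xi$, where $\|\xi\|=1$ and $\xi$ is real. The equation gives
$$e^{\re v_n}=|\rho|^{-1}|Q-\Delta v_n|=O(r_n).$$
Hence $\xi\leq0$, and so $\min_V\xi=-1$. At any vertex $x$ with $\xi(x)=-1$ we have
$e^{v_n(x)}\to0$, and dividing $F(v_n)(x)=0$ by $r_n$ yields $\Delta\xi(x)=0$ in the limit. By the
maximum principle $\xi\equiv-1$. Then $e^{v_n}\to0$ on all of $V$, again contrary to \eqref{one}.
\end{proof}

The next lemma is classical; compare \cite{Rabinowitz}.

\begin{lemma}\label{zeros}
Let $\Omega\subset\C^\ell$ be a bounded open set, and let $F:\C^\ell\to\C^\ell$ be any holomorphic
map without zeros on $\partial\Omega$. Then $F$ has at most $\deg(F,\Omega,0)$ zeros in $\Omega$.
\end{lemma}

\begin{proof}
Let $p_1,\dots,p_N\in\Omega$ be distinct zeros of $F$. We first make them nondegenerate. Let $P_j$ be
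the monic polynomial in one variable whose roots, all simple, are the distinct values among the
$j$-th coordinates of $p_1,\dots,p_N$. The map $P(z)=(P_1(z_1),\dots,P_\ell(z_\ell))$ vanishes at each
$p_k$, and its complex Jacobian matrix $P'(p_k)$ is diagonal and invertible. So
$\det(F'(p_k)+\epsilon P'(p_k))$ is a nonzero polynomial in $\epsilon$. Fix a small $\epsilon>0$ such
that none of these $N$ determinants vanishes and $|\epsilon P|<|F|$ on $\partial\Omega$.

By the inverse function theorem, $F+\epsilon P$ takes every value $c$ near $0$ at least $N$ times in
$\Omega$, once near each $p_k$. By (S) we can choose such a $c$ to be a regular value, and so small
that $|\epsilon P-c|<|F|$ on $\partial\Omega$. The map $H=F+\epsilon P-c$ is holomorphic, so its real
Jacobian determinant at each of its zeros is $|\det H'|^2>0$. Now (D) gives $N\leq\deg(F,\Omega,0)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm2}]
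If $\rho=0$, the difference $f$ of two solutions satisfies $\Delta f=0$ and is therefore constant.
Let $\rho\neq0$. By Lemma \ref{strip}, for large $R$ the box
$$\Omega=\{v\in\C^\ell:\|\re v\|<R,\ \|\im v\|<\pi\}$$
contains $Z$, and $F$ has no zeros on $\partial\Omega$. Hence $Z$ is finite by Lemma \ref{zeros}.
Finally, if $u$ solves \eqref{mean}, then $u-\log\int_Ve^ud\mu$ belongs to $Z$.
\end{proof}

\section{Convergence of the heat flow}

\begin{proof}[Proof of $(ii)$ of Theorem \ref{thm1}]
By Proposition \ref{bounded}, $\phi'(u)$ stays between two positive constants, and both
$J_\rho(u)$ and $u_t=\M(u)/\phi'(u)$ are bounded. Thus the function $g(t)=\int_V\M(u)^2d\mu$ has a
bounded derivative, and it is integrable on $[0,+\infty)$ by \eqref{laws}. Hence $g(t)\to0$.
Consequently every limit point $u_\infty$ of $u(\cdot,t)$ as $t\to+\infty$ satisfies
\begin{equation}\label{limit}
\M(u_\infty)=0,\qquad\int_V\phi(u_\infty)d\mu=\int_V\phi(u_0)d\mu.
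\end{equation}
Theorem \ref{thm2} leaves finitely many choices for $u_\infty$ up to an additive constant. Since
$\phi$ is strictly increasing, the second equation in \eqref{limit} determines the constant. So
there are only finitely many limit points.

Surround them by disjoint open balls. The trajectory is bounded, so from some time on it lies in the
union of these balls, and by continuity it then stays in a single one. It therefore has exactly one
limit point $u_\infty$, and $\|u(\cdot,t)-u_\infty\|\to0$. Together with \eqref{limit}, this
completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{AR} C. Am\'endola, J. I. Rodriguez, A ridgeline correspondence criterion: the number of
modes of a Gaussian mixture is finite, arXiv:2608.28558 (2026).

\bibitem{Casteras} J.-B. Cast\'eras, A mean field type flow II: existence and convergence, Pacific J.
Math. 276 (2015) 321--345.

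\bibitem{Deimling} K. Deimling, Nonlinear Functional Analysis, Springer, Berlin, 1985.

\bibitem{GLY} A. Grigor'yan, Y. Lin, Y. Yang, Kazdan-Warner equation on graph, Calc. Var. Partial
Differential Equations 55 (2016), Paper No. 92.

\bibitem{HLY} A. Huang, Y. Lin, S.-T. Yau, Existence of solutions to mean field equations on graphs,
Comm. Math. Phys. 377 (2020) 613--621.

\bibitem{KW} J. Kazdan, F. Warner, Curvature functions for compact 2-manifolds, Ann. of Math. 99
(1974) 14--47.

\bibitem{LaSalle} J. P. LaSalle, The Stability of Dynamical Systems, SIAM, Philadelphia, 1976.

\bibitem{Li-Zhu} J. Li, C. Zhu, The convergence of the mean field type flow at a critical case, Calc.
Var. Partial Differential Equations 58 (2019), Paper No. 60.

\bibitem{Lin-Yang} Y. Lin, Y. Yang, A heat flow for the mean field equation on a finite graph, Calc.
Var. Partial Differential Equations 60 (2021), Paper No. 206; arXiv:2108.01416.

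\bibitem{Loj} S. \L ojasiewicz, Une propri\'et\'e topologique des sous-ensembles analytiques r\'eels,
in: Les \'Equations aux D\'eriv\'ees Partielles, CNRS, Paris, 1963, 87--89.

\bibitem{Okuno} A. Okuno, Unconditional finiteness of the number of critical points of Gaussian
mixture densities, arXiv:2608.30334 (2026).

\bibitem{Rabinowitz} P. H. Rabinowitz, A note on topological degree theory for holomorphic maps,
Israel J. Math. 16 (1973) 46--52.

\bibitem{Simon} L. Simon, Asymptotics for a class of non-linear evolution equations, with applications
to geometric problems, Ann. of Math. 118 (1983) 525--571.

\bibitem{Sun-Wang} L. Sun, L. Wang, Brouwer degree for Kazdan-Warner equations on a connected finite
graph, Adv. Math. 404 (2022), Paper No. 108422.

\bibitem{Sun-Zhu} L. Sun, J. Zhu, Global existence and convergence of a flow to Kazdan-Warner equation
with non-negative prescribed function, Calc. Var. Partial Differential Equations 60 (2021), Paper
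No. 42.

\end{thebibliography}

\end{document}
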